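\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\Knm}{\mathbb{K}^{n\times m}}
\newcommand{\Kmm}{\mathbb{K}^{m\times m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tr}{\textup{Tr}}
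\newcommand{\trk}{\textup{trk}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Bilinear Complexity of Dual 3-Tensors over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tensor rank of a space of matrices equals its dimension exactly when the space is perfect, that is, spanned by matrices of rank one. Byrne and Cotardo proved that the dual of $\la I,M,\ldots,M^{s-1}\ra$ is perfect if $M$ is an invertible $m\times m$ companion matrix, $s<m$, and the field has more than $s$ elements. We decide whether this dual is perfect for every field, every companion matrix and every $s<m$. It always is when $s\leq m-3$, and there are exactly two families of exceptions. We then turn to rank-metric codes. For all $q$ and all $2\leq n\leq m$, we prove that the Delsarte-Gabidulin code with parity-check vector $(1,\alpha,\ldots,\alpha^{n-1})$, where $\Fqm=\Fq(\alpha)$, has tensor rank $m(n-1)+\lceil m/((q-1)(n-1)+1)\rceil$. Hence it attains Kruskal's bound if and only if $m\leq (q-1)(n-1)+1$.
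\end{abstract}

\maketitle

\section{Introduction}

The number of non-scalar multiplications needed to evaluate a bilinear map is measured by the rank of the associated $3$-tensor. This rank depends only on the space of matrices spanned by the slices of the tensor: it is the least dimension of a \emph{perfect} space, one spanned by rank-one matrices, that contains them \cite{BCS}. Exact values are known for few infinite families. Small fields are a particular difficulty, because the usual constructions interpolate at many points of the field.

Over a finite field a space of matrices is a \emph{rank-metric code}, and its tensor rank governs the cost of storing and encoding it \cite{BNRS}. By a theorem of Kruskal \cite{Kruskal}, a code of dimension $k$ and minimum distance $d$ has tensor rank at least $k+d-1$. The codes for which equality holds are said to have \emph{minimal tensor rank} (MTR). Constructions of MTR codes, and of codes close to the bound, are given in \cite{BNRS,BBC}.

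Let $M$ be the companion matrix of a polynomial $f$ of degree $m$ over a field $\K$, and let $1\leq s<m$. Extending work of Atkinson and Lloyd \cite{AL} on duals of pencils, Byrne and Cotardo \cite[Theorem~4.4]{BC} showed that $\la I,M,\ldots,M^{s-1}\ra^\perp$ is perfect if $M$ is invertible and $|\K|\geq s+1$. With the same restriction on $\K$, they treated some singular $M$, as well as the $n\times m$ matrices obtained by keeping the first $n$ rows. They deduced that a family of Delsarte-Gabidulin codes of minimum distance $2$ in $\Fq^{n\times m}$ is MTR when $q\geq m$ \cite[Theorem~5.15]{BC}. Bartoli, Zini and Zullo \cite{BZZ} later determined the tensor rank of the $4\times 4$ Delsarte-Gabidulin codes of minimum distance $3$, and examined square codes with $m\leq 4$ over small fields by computer.

Some information on small fields also comes from operator theory, since $V^\perp$ is perfect precisely when $V$ is algebraically reflexive. De Seguins Pazzis \cite{dSP1}, removing a hypothesis on the field from a theorem of Meshulam and \v{S}emrl \cite{MS}, proved that a non-reflexive space of dimension $s$ contains a nonzero operator of rank at most $2s-2$. This shows that the dual above is perfect for $3s\leq m+2$, and that its $n\times m$ version is perfect for $2s\leq n+1$ when $f$ is irreducible. The case $s=2$ is settled over all fields in \cite[Theorem~6.1]{dSP2}. For $m\geq 4$ these results do not reach $s=m-1$, which is the value needed for codes.

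We replace the sufficient conditions of \cite{BC} by exact ones. Our main result, Theorem~\ref{thm:main}, says that $\la I,M,\ldots,M^{s-1}\ra^\perp$ is perfect over every field and for every $f$, apart from two explicit families in which $s\geq m-2$ and $f$ has a factor of multiplicity greater than $|\K|$. For $n\times m$ matrices and irreducible $f\in\Fq[x]$, the condition $s\leq q-1$ of \cite{BC} becomes the necessary and sufficient condition $s\leq(q-1)(n-1)$. Finally, the codes of \cite[Theorem~5.15]{BC} have tensor rank
\[
m(n-1)+\left\lceil\frac{m}{(q-1)(n-1)+1}\right\rceil
\]
for all $q$, $n$ and $m$, including the parameters for which they are not MTR. We give a basis of rank-one matrices in closed form when $n=m$ and $f\in\Fq[x]$ is irreducible. In the other cases we prove that such a basis exists.

Section~\ref{sec:prelim} sets up notation and translates the problem into one about the algebra $\K[x]/(f)$. Section~\ref{sec:dual} contains the main result and its rectangular counterpart. The tensor rank of the codes is computed in Section~\ref{sec:codes}.

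\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $\K$ is a field, $q$ is a power of a prime $p$, the integers $n,m$ satisfy $2\leq n\leq m$, and $[k]:=\{1,\ldots,k\}$. Spans, dimensions and tensor products are over $\K$ unless we say otherwise. For subspaces $S,W$ of a commutative $\K$-algebra, $WS$ is the span of all products $wz$ with $w\in W$ and $z\in S$; the same notation is used when $S$ lies in a module. The matrix units are written $E_{i,j}$. We fix $f=x^m-a_mx^{m-1}-\cdots-a_2x-a_1\in\K[x]$ and, as in \cite{BC}, put
\[
M:=\left(\begin{array}{c|c}0&I_{m-1}\\\hline a_1&a_2\;\cdots\;a_m\end{array}\right)\in\Kmm,
\qquad Y_n:=(\,I_n\mid 0\,)\in\Knm .
\]

\begin{definition}
Let $V\leq\Knm$. We call $V$ \textbf{perfect} if it has a basis of rank-one matrices. The \textbf{tensor rank} $\trk(V)$ is the least dimension of a perfect space containing $V$. The \textbf{dual} of $V$ is $V^\perp:=\{N\in\Knm:\Tr(LN^\top)=0\text{ for all }L\in V\}$.
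\end{definition}

By \cite[Proposition~14.45]{BCS}, $\trk(V)$ is the rank of any $3$-tensor whose slices span $V$.

\begin{notation}
Let $R:=\K[x]/(f)$ and let $\alpha\in R$ be the class of $x$. For $j\geq0$ we set
\[
P_j:=\la1,\alpha,\ldots,\alpha^{j-1}\ra\leq R.
\]
Thus $\dim P_j=\min(j,m)$, and $P_iP_j=P_{i+j-1}$ for $i,j\geq1$. We denote by $\mu:P_n\otimes R\longrightarrow R$ the multiplication map $g\otimes r\longmapsto gr$. Tensors of the form $g\otimes r$ are called \textbf{simple}.

For $g\in P_n$, let $\Gamma_n(g)\in\K^n$ be its row of coordinates in the basis $1,\alpha,\ldots,\alpha^{n-1}$. For $r\in R$, let $\lambda(r)$ be the last entry of $\Gamma_m(r)$ and let $r^*:=(\lambda(r),\lambda(\alpha r),\ldots,\lambda(\alpha^{m-1}r))\in\K^m$. For $S\leq R$, let $S^\circ:=\{r\in R:\lambda(rS)=0\}$.
\end{notation}

The value $\lambda(\alpha^{i+j})$ is $0$ if $i+j<m-1$ and is $1$ if $i+j=m-1$. So the form $(g,r)\mapsto\lambda(gr)$ is nondegenerate, the map $r\mapsto r^*$ is bijective, and $P_s^\circ=P_{m-s}$ for $0\leq s\leq m$. For $g,r\in R$ and $h\in\K[x]$ we have
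\begin{equation}\label{eq:coords}
\Gamma_m(g)(r^*)^\top=\lambda(gr),\qquad
\Gamma_m(g)h(M)=\Gamma_m(h(\alpha)g),\qquad
r^*h(M)^\top=(h(\alpha)r)^*.
\end{equation}

\begin{lemma}\label{lem:dict}
The isomorphism $\Phi:P_n\otimes R\longrightarrow\Knm$ given by $g\otimes r\longmapsto\Gamma_n(g)^\top r^*$ maps the nonzero simple tensors onto the rank-one matrices. For $s\in[m]$, it maps $\mu^{-1}(P_{m-s})$ onto $\la Y_n,Y_nM,\ldots,Y_nM^{s-1}\ra^\perp$.
\end{lemma}
\begin{proof}
The first claim is clear. By \eqref{eq:coords},
\[
\Tr\big(Y_nM^i\,\Phi(g\otimes r)^\top\big)=\Gamma_n(g)Y_nM^i(r^*)^\top=\lambda(\alpha^igr).
\]
By linearity, $\Phi(X)$ lies in the dual if and only if $\mu(X)\in P_s^\circ=P_{m-s}$.
\end{proof}

\section{Dual Tensors}\label{sec:dual}

Under $\Phi$, the rank-one matrices of \cite[Theorem~4.4]{BC} correspond to tensors $g\otimes r$ with $g=\alpha^i$ or $g=\alpha^i(1-c\alpha)$, where $c$ runs through $s$ elements of $\K^\times$. This is the source of the hypothesis $|\K|\geq s+1$. Allowing arbitrary $g$ leads to our main result.

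\begin{theorem}\label{thm:main}
Let $\K$ be any field, let $f\in\K[x]$ be any monic polynomial of degree $m$, and let $s\in[m-1]$. The space $\la I,M,\ldots,M^{s-1}\ra^\perp\leq\Kmm$ is perfect if and only if neither of the following holds.
\begin{enumerate}[label={(E\arabic*)},leftmargin=7ex]
\item\label{E1} $\K=\Fq$, $s=m-1$, and $\pi^{q+1}$ divides $f$ for some irreducible polynomial $\pi$.
\item\label{E2} $\K=\F_2$, $s=m-2$, and $\pi^3$ divides $f$ for some irreducible polynomial $\pi$ with $\deg\pi\geq2$.
\end{enumerate}
In particular, the space is perfect whenever $s\leq m-3$, and whenever $f$ is cube-free.
\end{theorem}

We begin in Section~\ref{sec:irr} with irreducible $f$ over a finite field, where the argument is short and gives an explicit basis. The general case is proved in Section~\ref{sec:proof}. In both of these sections $n=m$, so that $P_n\otimes R$ is the algebra $R\otimes R$.

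\subsection{Proof for irreducible \texorpdfstring{$f\in\Fq[x]$}{f}}\label{sec:irr}

Let $\K=\Fq$ and $F=\F_{q^d}$. Since $F/\Fq$ is Galois, the map $g\otimes r\mapsto(g^{q^a}r)_{0\leq a<d}$ is an isomorphism of algebras $F\otimes F\cong F^d$. Its first coordinate is the multiplication map.

\begin{lemma}\label{lem:gamma}
If $\gamma$ generates $F^\times$, then the $\Fq$-algebra generated by $\gamma\otimes\gamma^{-1}$ is $\Fq\times F^{d-1}$.
\end{lemma}
\begin{proof}
Let $i,j,k,l\in\{0,\ldots,d-1\}$ with $i\neq j$, and suppose that $\gamma^{q^i-q^j}=\gamma^{q^k-q^l}$. The integers $q^i+q^l$ and $q^k+q^j$ are congruent modulo $q^d-1$ and lie between $2$ and $q^d$, so they are equal. Hence $\{i,l\}=\{k,j\}$ as multisets, which forces $i=k$ and $j=l$. The elements $\gamma^{q^i-q^j}$ with $i\neq j$ are therefore distinct and different from $1$.

The conjugates of $\gamma^{q^a-1}$ are the $\gamma^{q^i-q^j}$ with $i-j\equiv a\pmod d$. So the coordinates of $\gamma\otimes\gamma^{-1}=(1,\gamma^{q-1},\ldots,\gamma^{q^{d-1}-1})$ have distinct minimal polynomials, of degrees $1,d,\ldots,d$. The algebra generated by this element thus has dimension $1+d(d-1)$, and it lies in $\Fq\times F^{d-1}$.
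\end{proof}

\begin{proposition}\label{prop:base}
Let $f\in\Fq[x]$ be irreducible, let $s\in[m-1]$, and let $G$ generate the group $\Fq[M]^\times$. A basis of $\la I,M,\ldots,M^{s-1}\ra^\perp$ is given by the rank-one matrices
\[
\{(G^i)^\top E_{1,m}\,(G^{-i})^\top:0\leq i\leq m^2-m\}\,\cup\,\{E_{1,j}:s+1\leq j\leq m-1\}.
\]
\end{proposition}
\begin{proof}
Write $G=h(M)$ and $\gamma=h(\alpha)$. By Lemma~\ref{lem:gamma} with $F=R$, the powers $\gamma^i\otimes\gamma^{-i}$ with $0\leq i\leq m^2-m$ form a basis of $\mu^{-1}(P_1)$. We have $\Phi(1\otimes1)=E_{1,m}$, so \eqref{eq:coords} shows that their images are the matrices in the first set. Moreover, $\mu^{-1}(P_{m-s})=\mu^{-1}(P_1)+1\otimes P_{m-s}$ and $\Phi(1\otimes P_{m-s})=\la E_{1,j}:s<j\leq m\ra$. Hence the $m^2-s$ listed matrices span the dual, which has dimension $m^2-s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

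We use two kinds of simple tensor: those coming from units and those coming from zero products. The span of the latter is the basic object in the theory of zero product determined algebras \cite{Bresar}.

\begin{notation}
Let $A$ be a finite-dimensional commutative $\K$-algebra. We regard $A\otimes A$ as an $A$-module through the second factor. We denote by $\cI(A)$ the kernel of the multiplication $A\otimes A\longrightarrow A$, and we set
\begin{gather*}
\cZ(A):=\la g\otimes r:gr=0\ra,\qquad \cB(A):=\la g\otimes g^{-1}:g\in A^\times\ra,\\
\cB^0(A):=\cB(A)\cap\cI(A)=\la g\otimes g^{-1}-1\otimes1:g\in A^\times\ra.
\end{gather*}
Note that $\cZ(A)$ is an ideal and $\cB(A)$ is a subalgebra of $A\otimes A$, and that $\cB^0(A)$ is closed under products. A subspace $W\leq A$ is \textbf{sufficient} if $1\in W$ and $\cI(A)=W\cB^0(A)+\cZ(A)$.
\end{notation}

If $W\leq R$ is sufficient, then $\mu^{-1}(W)=1\otimes W+\cI(R)=W\cB(R)+\cZ(R)$ is spanned by simple tensors. The next lemma disposes of infinite fields. Like the proof in \cite{BC}, it rests on interpolation at points of $\K$.

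\begin{lemma}\label{lem:infinite}
If $\K$ is infinite, every subspace of $R$ containing $1$ is sufficient.
\end{lemma}
\begin{proof}
Choose distinct $c_1,\ldots,c_m\in\K$ that are not roots of $f$. The elements $(\alpha-c_i)^{-1}$ form a basis of $R$, since multiplying them by the unit $\prod_j(\alpha-c_j)$ gives a Lagrange basis, up to scalars. With $\delta:=\alpha\otimes1-1\otimes\alpha$ we have
\[
(\alpha-c_i)\otimes(\alpha-c_i)^{-1}-1\otimes1=\delta\cdot\big(1\otimes(\alpha-c_i)^{-1}\big).
\]
So $\cB^0(R)$ contains $\delta(1\otimes R)$, and hence $\delta^k(1\otimes R)$ for all $k\geq1$. These spaces span $\cI(R)$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $A=A_1\times\cdots\times A_l$ and $1\in W\leq A$. If the image of $W$ in each $A_i$ is sufficient, then $W$ is sufficient.
\end{lemma}
\begin{proof}
Put $O:=\bigoplus_{i\neq j}A_i\otimes A_j$. Then $\cI(A)=O\oplus\bigoplus_i\cI(A_i)$, and $\cZ(A)$ contains $O$ and every $\cZ(A_i)$. Given $g_i\in A_i^\times$, let $g\in A^\times$ have $i$-th component $g_i$ and all other components $1$. For $w\in W$ with $i$-th component $w_i$, we have
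\[
w(g\otimes g^{-1}-1\otimes1)\equiv w_i(g_i\otimes g_i^{-1}-1_{A_i}\otimes1_{A_i})\pmod O.
\]
Therefore $W\cB^0(A)+\cZ(A)$ contains every $\cI(A_i)$.
\end{proof}

It remains to study the local factors of $R$ over a finite field.

\begin{notation}\label{not:local}
Let $\K=\Fq$, let $\pi\in\Fq[x]$ be irreducible of degree $d$, let $\theta\in F:=\F_{q^d}$ be a root of $\pi$, and let $e\geq1$. As $\theta$ is a simple root, the substitution $x\mapsto\theta+u$ embeds $\Fq[x]/(\pi^e)$ in $A:=F[u]/(u^e)$. By dimension, this is an isomorphism. Put $\overline A:=F[u]/(u^{e-1})$ and define the $A$-linear map
\[
\partial:A\otimes A\longrightarrow\overline A:\;g\otimes r\longmapsto g'r,
\]
where $g'=dg/du$. Finally, let $\Lambda:=\partial(\cB^0(A))=\la g'/g:g\in A^\times\ra$.
\end{notation}

The following lemma uses the standard identification of $\cI/\cI^2$ with the module of differentials.

\begin{lemma}\label{lem:local}
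Let $1\in W\leq A$. If $W\Lambda=\overline A$, then $W$ is sufficient.
\end{lemma}
\begin{proof}
The isomorphism of Section~\ref{sec:irr} extends to
\[
A\otimes A\cong T_0\times\cdots\times T_{d-1},\qquad g\otimes r\longmapsto\big(g^{(a)}(v)\,r(u)\big)_{0\leq a<d},
\]
where each $T_a$ is a copy of $F[v,u]/(v^e,u^e)$ and $g^{(a)}$ is obtained by raising the coefficients of $g$ to the power $q^a$. In these coordinates, $\cI(A)=(v-u)T_0\times T_1\times\cdots\times T_{d-1}$.

Let $a\geq1$ and let $\gamma$ generate $F^\times$. By Lemma~\ref{lem:gamma}, $\cB(A)$ contains $\Fq\times F^{d-1}$. So it contains its own projection to $T_a$, and this projection is an $F$-subalgebra of $T_a$. For $c\in\{1,\gamma\}$, the unit $1+cu$ shows that the projection contains
\[
\frac{1+c^{q^a}v}{1+cu}-1\equiv c^{q^a}v-cu\pmod{(u,v)^2}.
\]
Since $\gamma^{q^a}\neq\gamma$, these two elements span $(u,v)/(u,v)^2$ over $F$. The ideal $(u,v)$ is nilpotent, so they generate $T_a$ as an $F$-algebra. Hence $T_a\subseteq\cB(A)\cap\cI(A)=\cB^0(A)$.

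The ideal $\cZ(A)$ contains $u^i\otimes u^{e-i}$ for $0\leq i\leq e$, and so it contains $(u,v)^eT_0$. Thus the kernel of the projection
\[
A\otimes A\longrightarrow\overline T:=T_0/(u,v)^eT_0=F[v,u]/(u,v)^e
\]
lies in $\cB^0(A)+\cZ(A)$. Let $J:=(v-u)\overline T$ and let $X\subseteq J$ be the image of $W\cB^0(A)$. It is enough to prove that $X=J$.

The map $\partial$ factors through $\overline T$, where it differentiates with respect to $v$ and then sets $v=u$. The $F$-basis $\{(v-u)^iu^j:i+j<e\}$ of $\overline T$ shows that it induces an isomorphism $J/J^2\cong\overline A$. So the hypothesis says that $J=X+J^2$. The element $\varepsilon:=(1+v)/(1+u)-1$ generates $J$ and lies in the image of $\cB^0(A)$, whence $\varepsilon X\subseteq X$. For all $k\geq1$ we obtain
\[
J^k=\varepsilon^{k-1}(X+J^2)\subseteq X+J^{k+1}.
\]
As $J$ is nilpotent, $J=X$.
\end{proof}

We now describe $\Lambda$. The description is a truncated form of the classical fact that the logarithmic differentials are those fixed by the Cartier operator. Let $\kappa:=\lfloor(e-1)/q\rfloor$ and define the $\Fq$-linear map
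\[
\Delta=(\Delta_1,\ldots,\Delta_\kappa):\overline A\longrightarrow F^\kappa,\qquad
\Delta_k\Big(\sum_{i=1}^{e-1}c_iu^{i-1}\Big):=c_{qk}-c_k^q.
\]

\begin{lemma}\label{lem:log}
For every $b\in F$ and every $k\in[e-1]$ not divisible by $q$, the space $\Lambda$ contains an element congruent to $bu^{k-1}$ modulo $u^k$. Moreover, $\Lambda=\ker\Delta$.
\end{lemma}
\begin{proof}
Write $k=lp^j$ with $p\nmid l$, so that $1\leq p^j\leq q-1$. Choose $\beta\in F$ with $l\beta^{p^j}=b$, and put $g_\zeta:=1-\zeta\beta u^l$ for $\zeta\in\Fq^\times$. Then $g_\zeta'/g_\zeta=-l\sum_{i\geq1}\zeta^i\beta^iu^{il-1}$, and so
\[
\sum_{\zeta\in\Fq^\times}\zeta^{-p^j}\,\frac{g_\zeta'}{g_\zeta}
=l\sum_{\substack{i\geq1\\ i\equiv p^j\ (\mathrm{mod}\ q-1)}}\beta^iu^{il-1}\equiv bu^{k-1}\pmod{u^k}.
\]
This proves the first claim.

Any $g\in A^\times$ is represented by a polynomial $g(0)\prod_j(1-\beta_ju)$ with the $\beta_j$ algebraic over $F$. The coefficients of $g'/g$ are $c_i=-\sum_j\beta_j^i$, which satisfy $c_{qk}=c_k^q$. So $\Lambda\subseteq\ker\Delta$. Conversely, if $c_i$ is the first nonzero coefficient of an element of $\ker\Delta$, then $q\nmid i$. By the first claim we can cancel this coefficient by subtracting an element of $\Lambda$. Repeating this gives $\ker\Delta\subseteq\Lambda$.
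\end{proof}

\begin{lemma}\label{lem:three}
Let $\xi:=\theta+u$ be the image of $x$ in $A$.
\begin{enumerate}[leftmargin=5.5ex]
\item $\Lambda\neq\overline A$ if and only if $e\geq q+1$.
\item $\Lambda+\xi\Lambda\neq\overline A$ if and only if $q=2$, $d\geq2$ and $e\geq3$.
\item $\Lambda+\xi\Lambda+\xi^2\Lambda=\overline A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e\leq q$, then $\kappa=0$ and $\Lambda=\overline A$, so all three statements hold. Assume $e\geq q+1$. Then $\Delta_1(bu^{q-1})=b$ for all $b\in F$, which proves (1).

Let $\omega=\sum c_iu^{i-1}\in\Lambda$ and put $c_0:=0$. Using $c_{qj}=c_j^q$, we find
\begin{equation}\label{eq:shift}
\Delta_j(\xi\omega)=c_{qj-1}+(\theta-\theta^q)c_j^q-c_{j-1}^q\qquad\text{for }j\in[\kappa].
\end{equation}
Given $k\in[\kappa]$ and $b\in F$, Lemma~\ref{lem:log} provides $\omega\in\Lambda$ with $c_{qk-1}=b$ and $c_i=0$ for $i<qk-1$. If $qk-1>k$ or $\theta\in\Fq$, then \eqref{eq:shift} gives
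\[
\Delta(\xi\omega)=(0,\ldots,0,b,*,\ldots,*),
\]
with $b$ in position $k$. This covers every case except $q=2$, $d\geq2$, $k=1$. So if $q\geq3$ or $d=1$, then $\Delta(\xi\Lambda)=F^\kappa$, and $\Lambda+\xi\Lambda=\overline A$ because $\Lambda=\ker\Delta$.

Now let $q=2$ and $d\geq2$, so that $\beta:=\theta+\theta^2\neq0$. For $\omega\in\Lambda$, equation \eqref{eq:shift} gives $\beta\Delta_1(\xi\omega)=\beta c_1+(\beta c_1)^2$, which has trace zero over $\F_2$. Hence the nonzero functional $\Tr_{F/\F_2}(\beta\Delta_1(\cdot))$ vanishes on $\Lambda+\xi\Lambda$, and (2) follows. Finally, $\xi^2=\theta^2+u^2$, so $\Delta_1(\xi^2\omega)=\theta^2c_2+\theta^4c_1^2=(\beta c_1)^2$. This takes every value in $F$. It supplies the missing position $k=1$ and proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t:=m-s\geq1$. By Lemma~\ref{lem:dict}, we must decide whether $\mu^{-1}(P_t)$ is spanned by simple tensors. For infinite $\K$ it is, by Lemma~\ref{lem:infinite}. Let $\K=\Fq$. Then $R$ is a product of algebras $A$ as in Notation~\ref{not:local}, one for each irreducible factor $\pi$ of $f$, with $e$ the multiplicity of $\pi$. The image of $P_t$ in $A$ is $W:=\la1,\xi,\ldots,\xi^{t-1}\ra$.

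If neither \ref{E1} nor \ref{E2} holds, then $W\Lambda=\overline A$ for every factor, by Lemma~\ref{lem:three}. By Lemmas~\ref{lem:local} and~\ref{lem:product}, $P_t$ is sufficient, and so the dual is perfect.

Suppose that \ref{E1} or \ref{E2} holds, and let $A$ be the factor belonging to $\pi$. Then $W\Lambda\neq\overline A$ by Lemma~\ref{lem:three}. Also $t\leq\deg\pi$, so every nonzero element of $P_t$ maps to a unit of $A$. Let $\partial_\pi$ be the projection $R\otimes R\longrightarrow A\otimes A$ followed by $\partial$, and consider a simple tensor $g\otimes r$ with $h:=gr\in P_t$.
\begin{itemize}[leftmargin=5.5ex]
\item If $h=0$, the $u$-adic orders of the images of $g$ and $r$ add up to at least $e$. Then $u^{e-1}$ divides $g'r$, and $\partial_\pi(g\otimes r)=0$.
\item If $h\neq0$, then $g$ maps to a unit of $A$, and $\partial_\pi(g\otimes r)=hg'/g\in W\Lambda$.
\end{itemize}
On the other hand, $\mu^{-1}(P_t)$ contains $\alpha\otimes r-1\otimes\alpha r$ for every $r\in R$, and $\partial_\pi$ sends this tensor to the image of $r$ in $\overline A$. So $\partial_\pi(\mu^{-1}(P_t))=\overline A$, and the simple tensors do not span $\mu^{-1}(P_t)$.
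\end{proof}

\subsection{Rectangular matrices}\label{sec:rect}

For $n\times m$ matrices over $\Fq$, the dual is shown to be perfect in \cite[Corollary~4.10]{BC} when $s\leq q-1$. The exact threshold for irreducible $f$ is $n-1$ times as large.

\begin{theorem}\label{thm:rect}
Let $f\in\Fq[x]$ be irreducible and let $s\in[m-1]$. The space $\la Y_n,Y_nM,\ldots,Y_nM^{s-1}\ra^\perp\leq\Fq^{n\times m}$ is perfect if and only if $s\leq(q-1)(n-1)$.
\end{theorem}

From here on, except in Example~\ref{ex:reducible}, $\K=\Fq$ and $f$ is irreducible, so that $R=\Fq(\alpha)=\Fqm$.

\begin{notation}\label{not:S}
We put $D:=(q-1)(n-1)+1$. For $d\in[n-1]$ we define
\[
\Omega_d:=\left\la\frac{g'(\alpha)}{g(\alpha)}:0\neq g\in\Fq[x],\ \deg g\leq d\right\ra,
\qquad S_d:=P_{(q-1)(n-1-d)+1}\,\Omega_d .
\]
A \textbf{progression} is a subspace $cP_j$ with $c\in R^\times$ and $j\geq1$. In particular, $R$ is a progression.
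\end{notation}

By Lagrange interpolation, $\Omega_1=\la(\alpha-c)^{-1}:c\in\Fq\ra=(\alpha^q-\alpha)^{-1}P_q$.

\begin{lemma}\label{lem:crit}
Let $W\leq R$.
\begin{enumerate}[leftmargin=5.5ex]
\item If $\mu^{-1}(W)$ is spanned by simple tensors, then $WP_D=R$.
\item If $WS_d=R$ for all $d\in[n-1]$, then $\mu^{-1}(W)$ is spanned by simple tensors.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $P_n\otimes R$ with the polynomials of degree less than $n$ in $R[y]$, by $\alpha^i\otimes r\mapsto ry^i$. Then $\mu$ is evaluation at $y=\alpha$, and
\begin{equation}\label{eq:taylor}
\mu^{-1}(W)=W\oplus\bigoplus_{k=1}^{n-1}(y-\alpha)^kR.
\end{equation}
For $0\leq d<n$, let $B_d:=\la g(y)/g(\alpha):0\neq g\in\Fq[x],\ \deg g\leq d\ra$. We have $B_iB_j\subseteq B_{i+j}$ for $i+j<n$. Since $R$ is a field, the simple tensors in $\mu^{-1}(W)$ span $WB_{n-1}$.

(1) Evaluate at $y=\alpha^q$. As $\alpha^q\neq\alpha$, the image of $\mu^{-1}(W)$ is $R$. The image of $g(y)/g(\alpha)$ is $g(\alpha)^{q-1}\in P_D$, so the image of $WB_{n-1}$ lies in $WP_D$.

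(2) Let $k\in[n-1]$ and $d:=n-k$. Since $(y-c)/(\alpha-c)-1=(y-\alpha)/(\alpha-c)$, we have $(y-\alpha)\Omega_1\subseteq B_1$. So, for every nonzero $g$ of degree at most $d$, the space $WB_{n-1}$ contains
\[
\left(\frac{y-\alpha}{\alpha^q-\alpha}\right)^{k-1}\left(\frac{g(y)}{g(\alpha)}-1\right)WP_{(q-1)(k-1)+1}.
\]
These polynomials are divisible by $(y-\alpha)^k$. As $g$ varies, their coefficients of $(y-\alpha)^k$ span $(\alpha^q-\alpha)^{1-k}WS_d=R$. By descending induction on $k$, it follows that $WB_{n-1}$ contains every summand $(y-\alpha)^kR$ of \eqref{eq:taylor}. It also contains $W$.
\end{proof}

The next lemma is a known fact of linear additive combinatorics, see \cite{BSZ}. We include the proof for completeness.

\begin{lemma}\label{lem:growth}
Let $0\neq S\leq R$ and $j\geq0$. Then $\dim P_{j+1}S\geq\min(m,\dim S+j)$. If $P_{j+1}S$ is not a progression, then $\dim P_{j+1}S\geq\dim S+2j$.
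\end{lemma}
\begin{proof}
If $P_2S=S$, then $S$ is a nonzero ideal of $R$, so $S=R$. The first claim follows by iteration.

We show by induction on $\dim S$ that $S$ is a progression whenever $\dim P_2S\leq\dim S+1$. This is clear if $\dim S=1$ or $S=R$. Otherwise $\dim(S+\alpha S)=\dim S+1$, so $S':=S\cap\alpha^{-1}S$ has dimension $\dim S-1$. From $S'\subsetneq P_2S'\subseteq S$ we get $P_2S'=S$. By induction $S'$ is a progression, and hence so is $S$.

If $P_{j+1}S$ is not a progression, then none of $P_1S,\ldots,P_jS$ is one. Each of the $j$ multiplications by $P_2$ therefore raises the dimension by at least $2$.
\end{proof}

\begin{lemma}\label{lem:omega}
For $d\in[n-1]$ we have $\dim\Omega_d\geq\min(m,(q-1)d+1)$.
\end{lemma}
\begin{proof}
Put $\alpha_j:=\alpha^{q^j}$, so that $\alpha_i=\alpha_j$ if and only if $i\equiv j\pmod m$. Call a polynomial in $X_1,\ldots,X_d$ \emph{admissible} if it is symmetric and has degree at most $q-1$ in each variable. Let $\sigma$ be admissible with coefficients in $\Fq$, and put $\phi(x):=\sigma(x,x^q,\ldots,x^{q^{d-1}})$. Then $\deg\phi<q^d$, and $\phi(\theta)^q=\phi(\theta^q)=\phi(\theta)$ for all $\theta\in\F_{q^d}$. Expanding in partial fractions gives
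\[
\frac{\phi(x)}{x-x^{q^d}}=\sum_{\theta\in\F_{q^d}}\frac{\phi(\theta)}{x-\theta}=\sum_{\pi}\phi(\theta_\pi)\,\frac{\pi'(x)}{\pi(x)}.
\]
Here $\pi$ runs over the monic irreducible polynomials in $\Fq[x]$ of degree dividing $d$, and $\theta_\pi$ is a root of $\pi$. The coefficients $\phi(\theta_\pi)$ lie in $\Fq$. As $d<m$, we may substitute $x=\alpha$. We obtain $\Sigma\subseteq(\alpha_0-\alpha_d)\Omega_d$, where
\[
\Sigma:=\{\sigma(\alpha_0,\ldots,\alpha_{d-1}):\sigma\in\Fq[X_1,\ldots,X_d]\text{ admissible}\}.
\]

Let $\rho:=\min(m-1,(q-1)d)$, and note that $\rho\geq d$. Suppose, for a contradiction, that $\Sigma$ lies in a subspace $V\leq R$ of dimension $\rho$. The polynomial $\prod_{v\in V}(x-v)$ has the form $\sum_{j=0}^\rho c_jx^{q^j}$ with $c_\rho=1$ (see \cite[Theorem~3.52]{LN}). Hence
\begin{equation}\label{eq:windows}
\sum_{j=0}^{\rho}c_j\,\sigma(\alpha_j,\ldots,\alpha_{j+d-1})=0
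\end{equation}
for all admissible $\sigma$ over $\Fq$. By linearity, the same holds for all admissible $\sigma$ over $R$. We take $\sigma=h(X_1)\cdots h(X_d)$, where
\[
h(X):=\prod_{l=0}^{q-2}(X-\alpha_{i_l}),\qquad i_l:=\max(\rho-1-ld,\;d-1).
\]
If $0\leq j<\rho$, then $l:=\lfloor(\rho-1-j)/d\rfloor$ satisfies $0\leq l\leq q-2$ and $j\leq i_l\leq j+d-1$. So the $j$-th term of \eqref{eq:windows} is zero. If $\rho\leq i\leq\rho+d-1$, then $1\leq i-i_l\leq\rho<m$ for every $l$, and so $h(\alpha_i)\neq0$. Thus the term $j=\rho$ is nonzero, which contradicts \eqref{eq:windows}. We conclude that $\dim\Omega_d\geq\dim\Sigma\geq\rho+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
We apply Lemmas~\ref{lem:dict} and~\ref{lem:crit} with $W=P_{m-s}$. If the dual is perfect, then $P_{m-s+D-1}=R$, that is, $s\leq D-1$. Conversely, let $s\leq D-1$. For every $d\in[n-1]$, Lemmas~\ref{lem:growth} and~\ref{lem:omega} give
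\[
\dim WS_d=\dim P_{m-s+(q-1)(n-1-d)}\,\Omega_d\geq\min(m,\,m-s+D-1)=m.\qedhere
\]
\end{proof}

We do not classify the rectangular case for reducible $f$. The following example shows that Theorem~\ref{thm:rect} does not extend to all square-free polynomials.

\begin{example}\label{ex:reducible}
Let $q=n=3$, $m=5$ and $s=4=(q-1)(n-1)$. Let $f=x(x^4+x^2+2)$, whose quartic factor is irreducible. The automorphism $\alpha\mapsto-\alpha$ splits $R$ and $P_3\otimes R$ into even and odd parts, and commutes with $\mu$. The odd parts have dimensions $2$ and $7$, so the odd part of $\mu^{-1}(P_1)$ has dimension $5$.

Up to scalars, the simple tensors in $\mu^{-1}(P_1)$ are of two kinds. The first are the $g\otimes(\alpha^4+\alpha^2+2)$ with $g\in\la\alpha,\alpha^2\ra$, whose odd components span a line. The second are the nine tensors $g\otimes g^{-1}$ with $g\in1+\la\alpha,\alpha^2\ra$. The automorphism fixes three of these and swaps the others in pairs, so their odd components span at most three dimensions. Since $1+3<5$, the space $\la Y_3,Y_3M,Y_3M^2,Y_3M^3\ra^\perp$ is not perfect.
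\end{example}

\section{The tensor rank of \texorpdfstring{$\Fqm$}{Fqm}-linear codes of distance two}\label{sec:codes}

Theorem~\ref{thm:rect} with $s=m-1$ produces MTR codes. In this section we go further and compute the tensor rank of the same codes on both sides of the threshold.

\begin{definition}
A (\textbf{rank-metric}) \textbf{code} is a nonzero subspace $\cC\leq\Fq^{n\times m}$. Its \textbf{minimum distance} $d(\cC)$ is the least rank of a nonzero element. Kruskal's bound \cite{Kruskal,BNRS} reads $\trk(\cC)\geq\dim\cC+d(\cC)-1$, and $\cC$ is \textbf{MTR} if equality holds. A subspace of $\Fqm^n$ is viewed as a code by expanding each entry as a row in a basis of $\Fqm$ over $\Fq$. Neither the distance nor the tensor rank depends on the basis.
\end{definition}

We consider the code of \cite[Theorem~5.15]{BC}, namely
\[
\cC_n(\alpha):=\la Y_n,Y_nM,\ldots,Y_nM^{m-1}\ra^\perp=\Phi(\ker\mu).
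\]
The matrix $\Phi(\sum_i\alpha^{i-1}\otimes r_i)$ has rows $r_1^*,\ldots,r_n^*$. So $\cC_n(\alpha)$ is an expansion of the Delsarte-Gabidulin code $\{r\in\Fqm^n:\sum_i\alpha^{i-1}r_i=0\}$. It has dimension $m(n-1)$. Its minimum distance is $2$, because $\ker\mu$ contains $\alpha\otimes1-1\otimes\alpha$ but no nonzero simple tensor.

\begin{theorem}\label{thm:code}
For every prime power $q$, all $2\leq n\leq m$ and every $\alpha$ with $\Fq(\alpha)=\Fqm$, we have
\[
\trk(\cC_n(\alpha))=m(n-1)+\left\lceil\frac{m}{(q-1)(n-1)+1}\right\rceil .
\]
In particular, $\cC_n(\alpha)$ is MTR if and only if $m\leq(q-1)(n-1)+1$.
\end{theorem}

For $n=2$ the underlying tensor is a matrix pencil. Pencils over small fields were studied by Ja'Ja' \cite{JaJa}, and we claim no novelty in that case.

The upper bound requires a single small subspace $W$ with $WS_d=R$ for all $d$. We find it by counting. The count is tight when $q=2$ and $n$ divides $m$, and the next two lemmas prepare for that case. For $q=2$ we put $Q:=\la1,\alpha^2+\alpha,\alpha^3\ra$. A direct computation gives, for $n\geq3$,
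\begin{equation}\label{eq:Q}
\Omega_2=\left\la\frac1\alpha,\frac1{\alpha+1},\frac1{\alpha^2+\alpha+1}\right\ra=(\alpha^4+\alpha)^{-1}Q,\qquad P_2Q=P_5.
\end{equation}

\begin{lemma}\label{lem:binary}
Let $q=2$, $3\leq d\leq n-1$ and $2d\leq m$. Then $\dim\Omega_d\geq d+2$.
\end{lemma}
\begin{proof}
As $d\geq3$, there are two distinct irreducible polynomials $\pi_1,\pi_2\in\F_2[x]$ of degree $d$. The number of square-free polynomials of degree at most $d$ is $1+2+\sum_{i=2}^d2^{i-1}=2^d+1$. All of them except $\pi_1$ and $\pi_2$ are coprime to $\pi_1\pi_2$. Multiplying these by $1$, $\pi_1$ and $\pi_2$ gives $3(2^d-1)$ distinct square-free polynomials $h$, each with $h'(\alpha)/h(\alpha)\in\Omega_d$.

If $h_1$ and $h_2$ give the same value, then $(h_1h_2)'(\alpha)=0$. Every derivative in $\F_2[x]$ is a square, and here the square root has degree less than $2d\leq m$. So $(h_1h_2)'=0$. Then $h_1h_2$ is a square, which forces $h_1=h_2$. Therefore $|\Omega_d|\geq3(2^d-1)>2^{d+1}$.
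\end{proof}

\begin{lemma}\label{lem:cubic}
Let $q=2$ and $m=3t$ with $t\geq2$. There is a subspace $W\leq R$ of dimension $t$ such that $WP_3=WQ=R$.
\end{lemma}
\begin{proof}
For $h=x^k+c_1x^{k-1}+c_2x^{k-2}+\cdots\in\F_2[x]$, define $\chi(h)\in\Z/4\Z$ by
\[
1+c_1z+c_2z^2\equiv(1+z)^{\chi(h)}\pmod{z^3}.
\]
Then $\chi(h_1h_2)=\chi(h_1)+\chi(h_2)$. A cubic $h$ satisfies $h(\alpha)\notin Q$ if and only if $c_1\neq c_2$, that is, $\chi(h)\in\{1,2\}$. In that case $Q+\la h(\alpha)\ra=P_4$.

If $t=2$, we may assume that $\chi(f)\neq1$. Indeed, replacing $\alpha$ by $\alpha^{-1}$ only multiplies $P_3$ and $Q$ by elements of $R^\times$, and it replaces $f$ by its reciprocal. If both polynomials had $\chi=1$, then $f$ would be $x^6+x^5+x+1$ or $x^6+x^5+x^3+x+1=(x^2+x+1)^3$, and both of these are reducible.

We choose $h_1,\ldots,h_{t-1}\in\{x^3+x^2,\,x^3+x\}$ such that $\chi(f)-\sum_i\chi(h_i)\in\{1,2\}$. This is possible because the two cubics have $\chi=1$ and $\chi=2$: for $t\geq3$ the sum takes at least three values modulo $4$, and for $t=2$ we have $\chi(f)\neq1$. Put $g_i:=h_1\cdots h_i$, with $g_0:=1$, and let $W:=\la g_0(\alpha),\ldots,g_{t-1}(\alpha)\ra$. Since $\deg g_i=3i$, we have $\dim W=t$ and $WP_3=R$.

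For $0\leq i\leq t-2$, the space $WQ$ contains $g_i(\alpha)Q+\la g_{i+1}(\alpha)\ra=g_i(\alpha)P_4$. So it contains $P_{3t-2}$. Write $f=g_{t-1}h_t+r$ with $\deg r<3t-3$. Then $h_t$ is a cubic with $\chi(h_t)=\chi(f)-\chi(g_{t-1})\in\{1,2\}$, and $g_{t-1}(\alpha)h_t(\alpha)=r(\alpha)\in WQ$. Hence $WQ$ also contains $g_{t-1}(\alpha)P_4$, and $WQ=R$.
\end{proof}

\begin{proposition}\label{prop:W}
Let $t:=\lceil m/D\rceil$. There is a subspace $W\leq R$ of dimension at most $t$ such that $WS_d=R$ for all $d\in[n-1]$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:growth} and~\ref{lem:omega}, $\dim S_d\geq\min(m,D)$ for all $d$. If $t=1$ we take $W=P_1$. Assume that $t\geq2$, and put $\ell:=m-D\geq1$ and $b_i:=q^{ti}-1$. We record that
\begin{equation}\label{eq:tl}
t\ell\leq(t-1)m,\quad\text{with equality only if }m=tD.
\end{equation}
Call a point $(w_1:\cdots:w_t)$ of the projective space $\mathbb P^{t-1}(R)$ \emph{bad for} $S\leq R$ if $w_1S+\cdots+w_tS\neq R$. Let $N$ be the number of points that are bad for some $S_d$. Since $\mathbb P^{t-1}(R)$ has more than $q^{(t-1)m}$ points, it is enough to show that $N\leq q^{(t-1)m}$.

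If a point is bad for $S$, there is $c\in R^\times$ with $\lambda(cw_iS)=0$ for all $i$. So the point has a representative in $(S^\circ)^t$, and hence at least $q-1$ of them. Thus at most $b_{m-\dim S}/(q-1)$ points are bad for $S$.

For $S=P_D$ we can do better. Here $S^\circ=P_\ell$, so a bad point is represented by $t$ polynomials in $\alpha$ of degree less than $\ell$. We may divide them by their greatest common divisor. Let $\nu_i$ be the number of $t$-tuples of polynomials of degree less than $i$ with greatest common divisor $1$. Sorting the nonzero tuples by their monic greatest common divisor gives $b_i=\sum_{j=0}^{i-1}q^j\nu_{i-j}$, so $\nu_\ell=b_\ell-qb_{\ell-1}$. Thus at most $(b_\ell-qb_{\ell-1})/(q-1)$ points are bad for $P_D$.

If $S_d$ is a progression, it contains $cP_D$ for some $c\in R^\times$, and every point that is bad for $S_d$ is bad for $P_D$. If $S_d$ is not a progression, Lemmas~\ref{lem:growth} and~\ref{lem:omega} give
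\begin{equation}\label{eq:excess}
\dim S_d\geq\dim\Omega_d+2(q-1)(n-1-d)\geq D+(n-1-d),
\end{equation}
that is, $m-\dim S_d\leq\ell-(n-1-d)$. These upper bounds are distinct for distinct $d$. Since $b_i\geq2b_{i-1}$, we have $\sum_{i=0}^{\ell-1}b_i\leq2b_{\ell-1}$. Therefore
\begin{equation}\label{eq:count}
(q-1)N\leq(b_\ell-qb_{\ell-1})+\sum_{i=0}^{\ell}b_i\leq2b_\ell<2q^{t\ell}.
\end{equation}
By \eqref{eq:tl}, this gives $N<q^{(t-1)m}$ if $q\geq3$ or $m<tD$.

It remains to treat $q=2$ and $m=tD=tn$. If $n=3$, then $S_1$ and $S_2$ are multiples of $P_3$ and $Q$ by elements of $R^\times$, and Lemma~\ref{lem:cubic} provides $W$ directly. Let $n\neq3$. The space $S_1$ is a progression, and for $n\geq4$ so is $S_2=P_{n-2}\Omega_2$, by \eqref{eq:Q}. For $d\geq3$, Lemma~\ref{lem:binary} applies because $2d<2n\leq m$, and it improves the last bound in \eqref{eq:excess} by $1$. So the term $i=\ell$ can be removed from the sum in \eqref{eq:count}, and we get $N\leq b_\ell<2^{(t-1)m}$.
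\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:code}]
The subspaces of $\Fq^{n\times m}$ containing $\cC_n(\alpha)$ are the spaces $\Phi(\mu^{-1}(W))$ with $W\leq R$. Such a space has dimension $m(n-1)+\dim W$. If it is perfect, then $WP_D=R$ by Lemma~\ref{lem:crit}(1), and so $\dim W\geq\lceil m/D\rceil$. By Proposition~\ref{prop:W} and Lemma~\ref{lem:crit}(2), it is perfect for some $W$ with $\dim W\leq\lceil m/D\rceil$. This proves the formula. The last statement follows because Kruskal's bound for $\cC_n(\alpha)$ is $m(n-1)+1$.
\end{proof}

For the two largest lengths, the theorem covers every $\Fqm$-linear code with these parameters.

\begin{corollary}\label{cor:all}
Let $C\leq\Fqm^n$ be an $\Fqm$-linear code of $\Fqm$-dimension $n-1$ and minimum distance~$2$.
\begin{enumerate}[leftmargin=5.5ex]
\item If $n=m$, then $\trk(C)=m^2-m+1$, so $C$ is MTR for every $q$.
\item If $n=m-1$, then $\trk(C)=m^2-2m+1$ for $q\geq3$ and $\trk(C)=m^2-2m+2$ for $q=2$.
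\end{enumerate}
\end{corollary}
\begin{proof}
We have $C=\{r:\sum_i\beta_ir_i=0\}$ for some $\beta_1,\ldots,\beta_n\in\Fqm$. These are linearly independent over $\Fq$, since $C$ has no word of rank one. Their span is $R$ or a hyperplane of $R$, and every hyperplane has the form $\la c\ra^\circ=c^{-1}P_{m-1}$. After scaling the $\beta_i$ and acting by $\GL_n(\Fq)$, which preserves the tensor rank, we may assume that $\beta_i=\alpha^{i-1}$. Now apply Theorem~\ref{thm:code}.
\end{proof}

Table~\ref{table} compares our results over $\Fq$ with those of \cite{BC}.

\begin{table}[ht]
\centering
\small
\renewcommand\arraystretch{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Property & Sufficient by \cite{BC} & Necessary and sufficient & Reference\\\hline\hline
$\la M^i:0\leq i<s\ra^\perp$ is perfect & $s\leq q-1$, $a_1\neq0$ & neither \ref{E1} nor \ref{E2} & Theorem \ref{thm:main}\\\hline
$\la Y_nM^i:0\leq i<s\ra^\perp$ is perfect & $s\leq q-1$ & $s\leq(q-1)(n-1)$ & Theorem \ref{thm:rect}\\\hline
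$\cC_n(\alpha)$ is MTR & $m\leq q$ & $m\leq(q-1)(n-1)+1$ & Theorem \ref{thm:code}\\\hline
$\cC_m(\alpha)$ is MTR & $m\leq q$ & always holds & Corollary \ref{cor:all}\\\hline
\end{tabular}
\medskip
\caption{Here $s\in[m-1]$, and $f$ is irreducible in the last three rows.}\label{table}
\end{table}

\end{document}
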